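\documentclass[reqno]{amsart}

\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\fourtree}[4]{%
  \begin{tikzpicture}[line width=.5pt, scale=.5, baseline=-.5ex, font=\footnotesize]
    \draw (0,0)--(1,0);
    \draw (-.6,.6) node[left] {$#1$} --(0,0)--(-.6,-.6) node[left] {$#2$};
    \draw (1.6,.6) node[right] {$#3$} --(1,0)--(1.6,-.6) node[right] {$#4$};
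    \fill (0,0) circle (3pt); \fill (1,0) circle (3pt);
  \end{tikzpicture}}

\title[One cycle survives, two do not]
{One cycle survives, two do not:\\ the unsigned IHX relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study trivalent graphs, without orientations, modulo the relation
  $I+H+X=0$. Garoufalidis and Nakamura [Math.\ Res.\ Lett.\ 5 (1998)
  391--402] showed that if loops are also set to zero, then every
  nonempty graph on at most $12$ vertices vanishes. They asked whether
  this holds for any number of vertices. We prove that it does.

  More generally, allowing legs and imposing nothing on loops, we show
  that every connected graph with two independent cycles vanishes,
  except for the theta graph and the dumbbell. We also determine the
  space of connected graphs with one cycle and $n$ legs: it is zero or
  a single hook representation of the symmetric group, depending on
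  $n$ modulo $4$. It follows that, in the quotient of an exterior
  algebra considered by Garoufalidis and Nakamura, the symplectic
  module $[\la]$ does not occur above degree $|\la|$.
\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}

A \emph{diagram} is a finite graph, possibly with loops and multiple
edges, in which all degrees are $1$ or $3$. The points of degree $1$
are called \emph{legs} and carry distinct labels. We reserve the word
\emph{vertex} for the points of degree $3$. The \emph{rank} of a
connected diagram is its number of independent cycles. For instance,
the theta graph $\Theta$ and the dumbbell have rank $2$, while the
wheel with five legs has rank $1$:
\begin{center}
  \begin{tikzpicture}[line width=.5pt, scale=.85, font=\footnotesize]
    \draw (0,0) circle (.6); \draw (-.6,0)--(.6,0);
    \fill (-.6,0) circle (1.8pt); \fill (.6,0) circle (1.8pt);
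    \draw (2.4,0) circle (.4); \draw (4,0) circle (.4);
    \draw (2.8,0)--(3.6,0);
    \fill (2.8,0) circle (1.8pt); \fill (3.6,0) circle (1.8pt);
    \begin{scope}[xshift=6.6cm]
      \draw (0,0) circle (.42);
      \foreach \a/\k in {90/1,18/2,306/3,234/4,162/5}{
        \draw (\a:.42)--(\a:.75); \fill (\a:.42) circle (1.8pt);
        \node at (\a:.95) {\k};}
    \end{scope}
  \end{tikzpicture}
\end{center}
An edge between two distinct vertices meets four other half-edges,
which can be matched in three ways. The \emph{unsigned IHX relation}
says that the three resulting diagrams sum to zero:
\begin{equation}\label{ihx}
  \fourtree{A}{B}{C}{D}\;+\;\fourtree{A}{C}{D}{B}\;+\;
  \fourtree{A}{D}{B}{C}\;=\;0.
\end{equation}
Applied to the bridge of the dumbbell, it says that the dumbbell
equals $-2\Theta$. All coefficients are rational unless otherwise
stated.

With oriented vertices and suitable signs, \eqref{ihx} becomes the
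Jacobi identity of Lie algebras, and leads to Vassiliev's knot
invariants~\cite{BN}. Without signs it is the identity
$(xy)z+(yz)x+(zx)y=0$ for a commutative product. Such algebras go back
to Zhevlakov~\cite{Zh}, and Getzler and Kapranov~\cite{GK} named them
\emph{mock-Lie}. Their history is surveyed by Zusmanovich~\cite{Zu}.

Garoufalidis and Nakamura~\cite{GN} came to \eqref{ihx} from the
mapping class group. Let $V$ be a symplectic space of dimension $2g$
and let $U=\Lambda^3V/V$. Morita~\cite{Mo} had identified the
symplectic invariants of the exterior algebra $\Lambda U$, for large
$g$, with loopless trivalent graphs. Garoufalidis and Nakamura showed
that imposing \eqref{ihx} on the graphs amounts to passing to
$$A=\Lambda U/\bigl([1^4]\oplus[1^2]\oplus[0]\bigr),
$$
where the three modules are summands of $\Lambda^2U$. They proved that
$A$ has no invariants in degrees $1$ to $12$
\cite[Proposition~2.3]{GN}, and asked whether the algebra of graphs
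modulo \eqref{ihx} and loops is trivial in all positive degrees
\cite[\S3.3]{GN}.

The answer is yes (Corollary~\ref{cor:closed}), and loops play almost
no part in it. We show that \eqref{ihx} alone kills every connected
diagram of rank at least $2$, with any number of legs, apart from the
two drawn above (Theorem~\ref{thm:two}). Allowing legs gives
information on all of $A$: the irreducible module $[\la]$ can occur
only in degrees at most $|\la|$ (Theorem~\ref{thm:sp}).

Rank $2$ cannot be lowered to rank $1$. We determine the space of
connected diagrams of rank $1$ with $n$ legs as a representation of
the symmetric group (Theorem~\ref{thm:one}). For $n=1,2,3,\dots$ its
dimensions are
$$1,\,1,\,0,\,0,\;\,1,\,5,\,15,\,0,\;\,1,\,9,\,45,\,0,\;\,1,\,13,\,91,\,0,\,\dots
$$
Thus all connected diagrams other than trees are accounted for.

Two of our tools are borrowed. That neighbors on a cycle anticommute,
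up to shorter cycles, is \cite[Lemma~3.1]{GN}. Recording the legs on a
fixed graph by a monomial is a standard device for the signed
relation; see Dasbach~\cite{Da} and Moskovich and Ohtsuki~\cite{MO}.
What is special to the unsigned relation is that legs also anticommute
across a vertex (Lemma~\ref{lem:legs}).

The closest earlier result on the algebraic side is due to Hentzel,
Jacobs, Peresi and Sverchkov~\cite{HJPS}; see also \cite[\S1]{Zu}.
They proved, with the help of a computer, that every mock-Lie algebra
$J$ satisfies
\begin{equation}\label{five}
  (((J^2J^2)J^2)J^2)J=0.
\end{equation}
Reading a product as a rooted tree, \eqref{five} says that this
diagram vanishes:
\begin{center}
  \begin{tikzpicture}[line width=.5pt, scale=.5]
    \draw (-3.2,0)--(3.2,0);
    \foreach \x in {-1.6,0,1.6}{
      \draw (\x,0)--(\x,.8);
      \draw (\x-.45,1.4)--(\x,.8)--(\x+.45,1.4);
      \fill (\x,0) circle (3pt); \fill (\x,.8) circle (3pt);}
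    \draw (-3.8,.45)--(-3.2,0)--(-3.8,-.45); \fill (-3.2,0) circle (3pt);
    \draw (3.8,.45)--(3.2,0)--(3.8,-.45); \fill (3.2,0) circle (3pt);
  \end{tikzpicture}
\end{center}
This gives a second answer to the question of Garoufalidis and
Nakamura, which seems to have gone unnoticed. They show that cycles of
length at most $4$ vanish modulo loops \cite[Corollary~3.2]{GN}, and
in a graph with no legs and no such cycle, any path on three vertices
forms the tree above with its five neighbors. Our proof of
Theorem~\ref{thm:two} is independent of \eqref{five}. We use that
identity once, in the proof of Theorem~\ref{thm:one}.

\section{Frames and their legs}

Let $\D_n$ be the vector space spanned by the isomorphism classes of
diagrams with legs $1,\dots,n$, modulo \eqref{ihx}. The symmetric group
$\sym_n$ acts on it by relabeling. The relation preserves the number
of vertices, the set of legs and the rank of each component.

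A \emph{subdiagram} of $G$ is given by some vertices of $G$ and some
of the edges between them; all other half-edges at those vertices
become legs. Gluing the rest of $G$ onto an instance of \eqref{ihx}
gives another instance. Hence a relation satisfied by a subdiagram may
be applied inside $G$. In particular, $G$ vanishes if one of its
subdiagrams does.

\begin{definition}
  A \emph{cherry} is a pair of legs attached to the same vertex. Fix a
  connected diagram, to be called the \emph{frame}. A \emph{dressing}
  of the frame is obtained by subdividing its edges and attaching a
  new leg at each subdivision point. The new legs are \emph{plain} and
  the legs of the frame are \emph{marked}. We write $\equiv$ for
  equality modulo the diagrams that arise from a dressing of the frame
  by replacing one plain leg with a cherry.
\end{definition}

We say that a plain leg is \emph{next to} a vertex $v$ of the frame if
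its subdivision point is adjacent to $v$. By $(xy)G$ we mean $G$ with
the labels $x$ and $y$ interchanged.

\begin{lemma}\label{lem:legs}
  Let $G$ be a dressing, and let $v$ be a vertex of its frame.
  \begin{enumerate}
  \item[(a)] If the plain legs $x$ and $y$ are consecutive on an edge
    of the frame, then $(xy)G\equiv-G$.
  \item[(b)] Let $G_1$, $G_2$ and $G_3$ be obtained by attaching one
    more plain leg next to $v$, on each of the three half-edges in
    turn. Then $G_1+G_2+G_3=0$.
  \item[(c)] If the plain legs $x$ and $y$ are both next to $v$, then
    $(xy)G\equiv-G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), apply \eqref{ihx} to the edge between the two subdivision
  points. For (b), apply it to the edge between $v$ and the new
  subdivision point.

  For (c), remove $x$ and $y$ from $G$ and number the half-edges at
  $v$. Let $G_{ij}$ be obtained by first attaching $y$ next to $v$ on
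  half-edge $j$, and then $x$ next to $v$ on half-edge $i$. Put
  $s_{ij}=G_{ij}+(xy)G_{ij}$. Then $s_{ij}=s_{ji}$. Moreover,
  $s_{jj}\equiv0$ by (a), and $s_{1j}+s_{2j}+s_{3j}=0$ by (b). Hence
  $$s_{12}+s_{13}\equiv s_{12}+s_{23}\equiv s_{13}+s_{23}\equiv0,
  $$
  and so $s_{12}\equiv s_{13}\equiv s_{23}\equiv0$.
\end{proof}

Part (b) lets us clear any edge of the frame that is not a loop, by
pushing its legs one at a time across a vertex at one end. Throughout,
we write
$$\eps_a=(-1)^{a(a-1)/2}
$$
for the sign of the permutation that reverses $a$ letters. Thus
$\eps_a=1$ if and only if $a$ is $0$ or $1$ modulo $4$.

\section{Diagrams with two cycles}

\begin{theorem}\label{thm:two}
  Every connected diagram of rank at least $2$, other than $\Theta$
  and the dumbbell, is zero modulo \eqref{ihx}.
\end{theorem}

We shall reduce the theorem to a system of linear equations, and we
solve that system first.

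\begin{lemma}\label{lem:system}
  Let $n\geq1$. Suppose that for all nonnegative integers $a,b,c$ with
  sum $n$ we are given a vector $T(a,b,c)$ in a rational vector space,
  and that
  \begin{gather}
    T(a,b,c)=(-1)^{ab}\,T(b,a,c)=(-1)^{bc}\,T(a,c,b),\label{swap}\\
    T(a,b,c)=\eps_a\eps_b\eps_c\,T(a,b,c).\label{flip}
  \end{gather}
  Suppose that, for $a+b+c=n-1$, the vectors
  $$t_1=T(a+1,b,c),\quad t_2=(-1)^aT(a,b+1,c),\quad
    t_3=(-1)^{a+b}T(a,b,c+1)
  $$
  satisfy
  \begin{equation}\label{vertex}
    t_1+t_2+t_3=0\quad\text{and}\quad
    (-1)^at_1+(-1)^bt_2+(-1)^ct_3=0.
  \end{equation}
  Suppose finally that, for $a+b=n-1$ with $a$ even,
  \begin{equation}\label{bridge}
    T(a+1,b,0)=
    \begin{cases}
      T(a,b+1,0) & \text{if $b$ is $0$ modulo $4$,}\\
      0          & \text{if $b$ is $1$ modulo $4$.}
    \end{cases}
  \end{equation}
  Then all the vectors $T(a,b,c)$ are zero.
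\end{lemma}

\begin{proof}
  By \eqref{vertex} and induction on $c$ it is enough to treat $c=0$.
  Adding and subtracting the two equations in \eqref{vertex} shows
  that the $t_i$ belonging to the even entries of $(a,b,c)$ sum to
  zero, and so do those belonging to the odd entries.

  \smallskip
  \emph{Assume first that $n=2d+2$.} If $a$ and $b$ are even and
  $a>0$, then \eqref{vertex} for $(a-1,b,0)$ gives $T(a,b,0)=0$. The
  case $a=0$ follows by \eqref{swap}. To handle odd $a$ and $b$, define
  a linear map $\phi$ on the forms of degree $d$ in $p,q,r$ by
  $$\phi(p^iq^jr^k)=T(2i+1,\,2j+1,\,2k).
  $$
  By \eqref{swap}, $\phi$ changes sign when $p$ and $q$ are
  interchanged. By \eqref{vertex} for $(2i+1,2j,2k)$, followed by
  \eqref{swap},
  $$\phi(p^iq^jr^k)=-T(2i+1,\,2j,\,2k+1)=-\phi(p^iq^kr^j).
  $$
  So $\phi$ is alternating in the three variables. Using this and
  \eqref{swap}, we find that for the triple $(2i+1,2j+1,2k+1)$ the
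  vectors $t_1,t_2,t_3$ are $\phi(pM)$, $\phi(qM)$, $\phi(rM)$, where
  $M=p^iq^jr^k$. Hence $\phi$ kills all multiples of $p+q+r$.

  Let $f$ be a binary form of degree $d$. By what we have just shown,
  $$\phi\bigl(f(p,-p-q)\bigr)=\phi\bigl(f(p,r)\bigr)=-\phi\bigl(f(p,q)\bigr).
  $$
  Put $m_j=\phi(p^{d-j}q^j)$. By \eqref{bridge} we have $m_j=0$ for
  even $j$, which means that $\phi(f(p,-q))=-\phi(f(p,q))$. Composing
  the two substitutions gives $\phi(f(p,p+q))=\phi(f(p,q))$. For
  $f=p^{d-j-1}q^{j+1}$ this reads
  $$\sum_{i=0}^{j}\binom{j+1}{i}m_i=0\qquad(0\leq j<d).
  $$
  Thus $m_j=0$ for $j<d$. Also $m_d=-m_0=0$.

  \smallskip
  \emph{Now assume that $n=2d-1$.} Each triple $(a,b,0)$ then has
  exactly one odd entry, and on triples with exactly one odd entry $T$
  is symmetric by \eqref{swap}. For $i,j\geq1$, equation
  \eqref{vertex} for $(2i-1,2j-1,2k)$ gives
  $$T(2i,\,2j-1,\,2k)=T(2i-1,\,2j,\,2k).
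  $$
  We may therefore define $\phi(p^iq^jr^k)$, for $i+j+k=d$, by
  subtracting $1$ from any positive entry of $(2i,2j,2k)$ and applying
  $T$. This time $\phi$ is symmetric in the three variables. It kills
  the multiples of $p+q+r$, by \eqref{vertex} for triples of even
  numbers.

  Since $\eps_{2i}=(-1)^i$ and $\eps_{2i-1}=(-1)^{i-1}$, equation
  \eqref{flip} says that $\phi=(-1)^{d-1}\phi$. So we may assume that
  $d$ is odd. Again put $m_j=\phi(p^{d-j}q^j)$, and let $j<d$ be even.
  Then $m_j=m_{j+1}$ by \eqref{bridge}, and
  $$m_{j+1}=\phi(p^{d-j-1}r^{j+1})
    =-\phi\bigl(p^{d-j-1}(p+q)^{j+1}\bigr)
    =-\sum_{i=0}^{j+1}\binom{j+1}{i}m_i.
  $$
  If $m_i=0$ for all $i<j$, these two equations give $(j+3)m_j=0$, and
  hence $m_j=m_{j+1}=0$. By induction all the $m_j$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  A connected diagram of rank at least $2$ has a connected subgraph of
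  rank $2$ with all degrees $2$ or $3$. Such a subgraph is a
  subdivision of $\Theta$ or of the dumbbell. Viewed as a subdiagram it
  is a dressing of one of these frames, and it has at least one leg
  unless it is the whole diagram. So it suffices to show that the
  dressings of the two frames with $n\geq1$ legs vanish.

  We use induction on $n$. The diagrams ignored by $\equiv$ contain a
  dressing with $n-1\geq1$ legs; for $n=1$ there are none. They vanish
  by the induction hypothesis, and so the congruences in
  Lemma~\ref{lem:legs} are equalities.

  Let $\theta(\al,\be,\ga)$ be the dressing of $\Theta$ whose three
  edges, read from left to right, carry the words $\al$, $\be$ and
  $\ga$. For example,
  $$\theta(314,\,\emptyset,\,25)\;=\;
  \begin{tikzpicture}[line width=.5pt, scale=.7, baseline=-.5ex, font=\footnotesize]
    \draw (0,0) circle (.8); \draw (-.8,0)--(.8,0);
    \fill (-.8,0) circle (2.1pt); \fill (.8,0) circle (2.1pt);
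    \foreach \a/\k in {135/3,90/1,45/4,240/2,300/5}{
      \draw (\a:.8)--(\a:1.15); \fill (\a:.8) circle (2.1pt);
      \node at (\a:1.4) {\k};}
  \end{tikzpicture}
  $$
  Let $a$, $b$ and $c$ be the lengths of the words. By parts (a) and
  (c) of Lemma~\ref{lem:legs}, the sign changes if we interchange two
  consecutive letters of a word, or the first letters of two words.
  These transpositions generate $\sym_n$. Hence
  $$\theta(\al,\be,\ga)=\sgn(\al\be\ga)\,T(a,b,c),
  $$
  where the concatenation $\al\be\ga$ is read as a permutation and
  $T(a,b,c)\in\D_n$ depends only on the lengths.

  We verify the hypotheses of Lemma~\ref{lem:system}. Permuting the
  edges of $\Theta$ gives \eqref{swap}, and interchanging its vertices
  gives \eqref{flip}. Lemma~\ref{lem:legs}(b) at the left and at the
  right vertex gives the two equations in \eqref{vertex}.

  Next let $\delta(\al,\be)$ be the dressing of the dumbbell with $\al$
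  and $\be$ on the loops and nothing on the bridge. Write $\bar\be$ for
  the reverse of $\be$. Relation \eqref{ihx} at the bridge gives
  \begin{equation}\label{dumbbell}
    \delta(\al,\be)=-\theta(\al,\be,\emptyset)-\theta(\al,\bar\be,\emptyset)
    =-\sgn(\al\be)(1+\eps_b)\,T(a,b,0).
  \end{equation}
  Now let $a+b=n-1$ and put the remaining leg $x$ on the bridge. It can
  be pushed off at either end, so
  $$\delta(x\al,\be)+\delta(\al x,\be)=\delta(\al,x\be)+\delta(\al,\be x).
  $$
  When $a$ is even, \eqref{dumbbell} turns this into
  $$2(1+\eps_b)\,T(a+1,b,0)=\bigl(1+(-1)^b\bigr)(1+\eps_{b+1})\,T(a,b+1,0),
  $$
  which implies \eqref{bridge}.

  By Lemma~\ref{lem:system} every dressing of $\Theta$ with $n$ legs is
  zero. The same holds for the dumbbell: clear the bridge and apply
  \eqref{dumbbell}.
\end{proof}

\section{Closed graphs and symplectic modules}

Let $\C$ be the algebra spanned by the diagrams without legs, with
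disjoint union as its product. Thus $\D_0$ is the quotient of $\C$ by
\eqref{ihx}. Our first corollary answers the question of Garoufalidis
and Nakamura.

\begin{corollary}\label{cor:closed}
  The algebra $\D_0$ is the polynomial ring $\Q[\Theta]$. Its quotient
  by the graphs that contain a loop is $\Q$.
\end{corollary}

\begin{proof}
  Since \eqref{ihx} changes one component at a time, $\D_0$ is the
  symmetric algebra on its connected part. By Theorem~\ref{thm:two}
  that part is spanned by $\Theta$ and the dumbbell. The only relation
  on two vertices says that the dumbbell is $-2\Theta$, and the
  dumbbell has a loop.
\end{proof}

Garoufalidis and Nakamura define, more generally, the ideal $I_{a,b,c}$
of $\C$ obtained by giving the three terms of \eqref{ihx} the
coefficients $a$, $b$ and $c$. The whole family can now be described.

\begin{corollary}
  If $(a,b,c)\neq(0,0,0)$, then the quotient of $\C$ by $I_{a,b,c}$ and
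  the graphs that contain a loop is $\Q$.
\end{corollary}

\begin{proof}
  The case $a=b=c$ is Corollary~\ref{cor:closed}. Renaming the four
  half-edges shows that the ideal is unchanged when the coefficients
  are permuted. If two of them differ, it therefore contains the
  relation $I=H$, for which the result is
  \cite[Proposition~2.3(b)]{GN}.
\end{proof}

Let $x_1,y_1,\dots,x_g,y_g$ be a symplectic basis of $V$, let
$\omega=\sum_ix_i\wedge y_i$, and let $U=\Lambda^3V/(V\wedge\omega)$.
Let $K\subset\Lambda^2U$ be spanned by the sums, over the cyclic
permutations of $v_2,v_3,v_4$, of
$$\sum_{i=1}^g\Bigl((v_1\wedge v_2\wedge x_i)\wedge(v_3\wedge v_4\wedge y_i)
  -(v_1\wedge v_2\wedge y_i)\wedge(v_3\wedge v_4\wedge x_i)\Bigr),
$$
where $v_1,\dots,v_4\in V$. For large $g$ we have
$K=[1^4]\oplus[1^2]\oplus[0]$ by \cite[\S3.2]{GN}, so that
$A=\Lambda U/(K)$ is the algebra of the introduction. The next result
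holds whether or not $g$ is large.

\begin{theorem}\label{thm:sp}
  If the irreducible symplectic module $[\la]$ occurs in degree $m$ of
  $A$, then $m\leq|\la|$.
\end{theorem}

\begin{proof}
  Put $n=|\la|$. Since $[\la]$ is a summand of $V^{\otimes n}$, there
  is a nonzero equivariant map $V^{\otimes n}\to A_m$. By complete
  reducibility it lifts to a map $V^{\otimes n}\to V^{\otimes3m}$. By
  Weyl's first fundamental theorem~\cite{We}, the lift is a linear
  combination of the maps given by perfect matchings of the $n+3m$
  tensor factors. Grouping the last $3m$ factors in threes turns each
  matching into a diagram with $n$ legs and $m$ vertices.

  To account for signs, regard $V$ as an odd super vector space. Then
  the symplectic form is symmetric, $\Lambda^3V$ is the symmetric cube,
  and $\Lambda U$ is the symmetric algebra on $U$. With these
  conventions the map $V^{\otimes n}\to A_m$ given by a matching
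  depends only on its diagram. Relation \eqref{ihx} holds because we
  have divided by $K$, and a diagram with a loop gives zero because we
  have divided by $V\wedge\omega$.

  Some diagram gives a nonzero map. By Theorem~\ref{thm:two} and
  Corollary~\ref{cor:closed}, all its components have rank at most $1$.
  A component of rank $r$ with $k$ legs has $k+2r-2$ vertices, and
  hence $m\leq n$.
\end{proof}

\section{Diagrams with one cycle}

Let $\W_n\subset\D_n$ be the span of the connected diagrams of rank
$1$, and let $S^\la$ be the irreducible representation of $\sym_n$
indexed by $\la$.

\begin{theorem}\label{thm:one}
  We have $\W_3=0$. For every other $n\geq1$,
  $$\W_n\cong
  \begin{cases}
    S^{(1^n)}       & \text{if $n$ is $1$ modulo $4$,}\\
    S^{(2,1^{n-2})} & \text{if $n$ is $2$ modulo $4$,}\\
    S^{(3,1^{n-3})} & \text{if $n$ is $3$ modulo $4$,}\\
    0               & \text{if $n$ is $0$ modulo $4$.}
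  \end{cases}
  $$
\end{theorem}

The proof takes three lemmas. The first deals with small $n$, the
second leaves only four possible constituents, and the third lets us
count them. We shall use the following frames, with marked legs drawn
as open circles:
\begin{center}
  \begin{tikzpicture}[line width=.5pt, scale=.8, font=\small]
    \draw (0,0)--(1,0); \draw (1.4,0) circle (.4);
    \fill (1,0) circle (1.9pt); \filldraw[fill=white] (0,0) circle (2.2pt);
    \node at (.9,-.85) {$F_1$};
    \draw (3.2,0)--(4,0); \draw (4.4,0) circle (.4); \draw (4.8,0)--(5.6,0);
    \fill (4,0) circle (1.9pt); \fill (4.8,0) circle (1.9pt);
    \filldraw[fill=white] (3.2,0) circle (2.2pt);
    \filldraw[fill=white] (5.6,0) circle (2.2pt);
    \node at (4.4,-.85) {$F_2$};
    \draw (7,-.3)--(9,-.3); \draw (8,-.3)--(8,.2); \draw (8,.5) circle (.3);
    \fill (8,-.3) circle (1.9pt); \fill (8,.2) circle (1.9pt);
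    \filldraw[fill=white] (7,-.3) circle (2.2pt);
    \filldraw[fill=white] (9,-.3) circle (2.2pt);
    \node at (8,-.85) {$F_2'$};
  \end{tikzpicture}
\end{center}
In $F_1$ and $F_2'$ the edge leading to the loop is the \emph{stem}.
In $F_2$ and $F_2'$ the edges leading to the marked legs are the
\emph{tails}. Suppose that we mark $k\leq2$ legs of a connected diagram
of rank $1$, and that no two of the other legs form a cherry. Then the
diagram is a wheel if $k=0$, a dressing of $F_1$ if $k=1$, and a
dressing of $F_2$ or $F_2'$ if $k=2$.

Write $[B_1,\dots,B_j]$ for a path whose consecutive vertices carry
the branches $B_1,\dots,B_j$, and $BC$ for the branch obtained by
joining $B$ and $C$ at a new vertex. In this notation \eqref{ihx}
reads
\begin{equation}\label{path}
  [BC]=-[B,C]-[C,B].
\end{equation}

\begin{lemma}\label{lem:cube}
  We have $[xy,z]+[yz,x]+[zx,y]=0$. Also, $\W_3=0$ and $\W_4=0$.
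\end{lemma}

\begin{proof}
  Let $\Sigma$ be the sum of $[x,y,z]$ over all six orderings. By
  \eqref{path}, the cyclic sums of $[xy,z]$ and of $[z,xy]$ both equal
  $-\Sigma$, and so the cyclic sum of $[(xy)z]$ equals $2\Sigma$. The
  last sum is zero by \eqref{ihx}. Thus $\Sigma=0$, which proves the
  identity.

  By \eqref{path}, $\W_n$ is spanned by wheels. Joining the two ends of
  the path turns $\Sigma$ into six copies of the wheel with three legs,
  so $\W_3=0$. It then follows from \eqref{path} that the wheel with
  four legs is alternating. It is also fixed by a rotation, which is an
  odd permutation, so $\W_4=0$.
\end{proof}

\begin{lemma}\label{lem:rows}
  If $n\geq5$ and $S^\la$ occurs in $\W_n$, then $\la$ has at least
  $n-2$ rows.
\end{lemma}

\begin{proof}
  Let $\W^c\subset\W_n$ be the span of the diagrams with at least $c$
  cherries. We first show that $\W^3=0$, by induction on the length of
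  the cycle. Fix three cherries. If the length is at most $4$, there is
  a connected subdiagram of rank $1$ with three or four legs, and
  Lemma~\ref{lem:cube} applies. Otherwise, \eqref{path} lets us permute
  the branches on the cycle, up to sign and up to diagrams with a
  shorter cycle and the same three cherries. So we may assume that two
  adjacent vertices of the cycle have none of the three cherries in
  their branches.

  Cut the edge between these two vertices. The smallest subtree
  containing them and the vertices of the three cherries has those five
  vertices as its leaves. As a subdiagram it is a dressing of the tree
  drawn in the introduction. By Lemma~\ref{lem:legs}(b) we can push the
  plain legs away from the center until they all lie on the ten outer
  edges. Each resulting term vanishes by \eqref{five}. Thus $\W^3=0$.

  The quotient $\W^0/\W^1$ is spanned by wheels, which are alternating
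  there by \eqref{path}. In a diagram with exactly one cherry, regard
  the cherry as a single marked leg. We get a dressing of $F_1$. After
  clearing the stem, each term is alternating in its $n-2$ plain legs
  modulo $\W^2$. So all constituents of $\W^0/\W^2$ have at least $n-2$
  rows.

  In a diagram with exactly two cherries, regard each as a marked leg.
  A dressing of $F_2'$ reduces to dressings of $F_2$ if we clear the
  stem and apply \eqref{ihx} to it. We then clear the tails. Hence
  $\W^2$ is spanned by dressings of $F_2$ whose $d=n-4$ plain legs all
  lie on the cycle. Since $\W^3=0$, parts (a) and (c) of
  Lemma~\ref{lem:legs} show that they are alternating in the plain
  legs.

  Let $L$ be a vector space of dimension $d+1\geq2$. By Schur--Weyl
  duality it remains to show that
  $\W^2\otimes_{\sym_n}L^{\otimes n}=0$. This space is spanned by the
  dressings just described, with vectors $a,a$ on one cherry, $b,b$ on
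  the other, and $z_1,\dots,z_d$ on the plain legs. Such an element is
  alternating in the $z_i$. Each vertex of $F_2$ has a plain leg next
  to it, so by Lemma~\ref{lem:cube} the element vanishes when some
  $z_i$ equals $a$ or $b$. For independent $a$ and $b$ it is thus an
  alternating $d$-linear function on $L/\langle a,b\rangle$, a space of
  dimension $d-1$, and hence zero. Being polynomial in $a$ and $b$, it
  is always zero.
\end{proof}

For $k\leq2$, let $\mu_k$ be the dimension of the space of linear
functionals on $\W_n$ that are alternating in the legs $1,\dots,n-k$.

\begin{lemma}\label{lem:count}
  For $n\geq5$ the numbers $\mu_k$ are as follows.
  $$
  \begin{array}{c|cccc}
    n \bmod 4 & 1 & 2 & 3 & 0\\ \hline
    \mu_0 & 1 & 0 & 0 & 0\\
    \mu_1 & 1 & 1 & 0 & 0\\
    \mu_2 & 1 & 2 & 1 & 0
  \end{array}
  $$
  If $n$ is $3$ modulo $4$, the functional counted by $\mu_2$ is
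  symmetric in the last two legs.
\end{lemma}

\begin{proof}
  Mark the last $k$ legs. Our functionals vanish on every diagram with
  a cherry of plain legs, so they are functions on wheels or on
  dressings. For such an alternating function, \eqref{ihx} holds
  automatically at an edge between two subdivision points. Three kinds
  of conditions remain: invariance under the symmetries of the wheel or
  frame, the relations in Lemma~\ref{lem:legs}(b), and \eqref{ihx} at an
  unsubdivided edge of the frame.

  For $k=0$, rotating and reversing the wheel have the signs
  $(-1)^{n-1}$ and $\eps_n$. Both are $1$ precisely when $n$ is $1$
  modulo $4$.

  For $k=1$, let $v(h,c)$ be the value on the dressing of $F_1$ with
  $h$ legs on the stem and $c$ on the loop, numbered along the stem
  towards the loop and then around it. The conditions are
  $$v(h,c)=\eps_c\,v(h,c),\qquad v(h+1,c)=-\bigl(1+(-1)^c\bigr)v(h,c+1).
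  $$
  The second one determines $v$ from $v(0,n-1)$. The only other value
  that can be nonzero is $v(1,n-2)$, for even $n$. The first condition
  then allows a nonzero solution precisely when $n$ is $1$ or $2$
  modulo $4$.

  For $k=2$, let $R$ be the algebra generated by $\xi$ and $\eta$
  subject only to $\eta\xi=-\xi\eta$, and put $E=\xi+\eta$. Let
  $w(s,i,j,t)$ be the value on the dressing of $F_2$ with $s$ legs on
  the left tail, $i$ on the upper edge, $j$ on the lower edge and $t$
  on the right tail. The legs are numbered in that order, and from left
  to right on each edge. Lemma~\ref{lem:legs}(b) at the two vertices
  says exactly that
  $$w(s,i,j,t)=\psi\bigl((-E)^s\xi^i\eta^j(-E)^t\bigr)
  $$
  for a linear functional $\psi$ on the part of $R$ of degree $n-2$.
  The symmetry of $F_2$ says that $\psi$ is invariant under
  interchanging $\xi$ and $\eta$.

  Define $w'(s,h,c,t)$ in the same way for $F_2'$, where the stem and
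  the loop are numbered as in $F_1$. Relation \eqref{ihx} at the stem,
  and Lemma~\ref{lem:legs}(b) at the two vertices, read
  \begin{align*}
    w'(s,0,c,t)  &=-(1+\eps_c)\,w(s,0,c,t),\\
    w'(s,h+1,c,t)&=-w'(s+1,h,c,t)-(-1)^{h+c}\,w'(s,h,c,t+1),\\
    w'(s,h+1,c,t)&=-\bigl(1+(-1)^c\bigr)\,w'(s,h,c+1,t).
  \end{align*}
  The first two equations define $w'$ in terms of $\psi$, and the
  factor $1+\eps_c$ makes it invariant under reversing the loop. By the
  second equation, the third holds for all $h$ once it holds for $h=0$.
  In that case it says that $\psi$ kills every $E^s\rho_cE^t$, where
  $$\rho_c=(1+\eps_c)\bigl(E\eta^c+(-1)^c\eta^cE\bigr)
    +\bigl(1+(-1)^c\bigr)(1+\eps_{c+1})\,\eta^{c+1}.
  $$
  We have $\rho_{4j}=4(\xi+2\eta)\eta^{4j}$ and
  $\rho_{4j+1}=4\xi\eta^{4j+1}$, and all other $\rho_c$ are zero.

  Put $F=\eta-\xi$, $P=\xi^2+\eta^2=E^2$ and $u=\eta^2-\xi^2$. Then $P$
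  and $u$ are central, and $R$ is free over $\Q[P,u]$ with basis
  $1,\xi\eta,E,F$. Interchanging $\xi$ and $\eta$ fixes $E$ and $P$,
  and negates $F$, $u$ and $\xi\eta$. So the invariant elements have a
  basis consisting of the products of a power of $P$ with one of
  $$Fu^{2j-1},\quad u^{2j},\quad \xi\eta\,u^{2j-1},\quad Eu^{2j}.
  $$
  We say that these have \emph{level} $j$; at level $0$ the first and
  third are absent. Their degrees are $4j-1$, $4j$, $4j$ and $4j+1$.

  Direct multiplication gives
  \begin{align*}
    E(\xi+2\eta)&=\tfrac12(3P+u)+\xi\eta, &
    E\xi\eta&=-\xi\eta E=\tfrac12(PF-uE),\\
    (\xi+2\eta)E&=\tfrac12(3P+u)-\xi\eta, &
    \xi+2\eta&=\tfrac12(3E+F).
  \end{align*}
  Since $\eta^2=(P+u)/2$, the elements $E^s\rho_cE^t$ therefore span
  the same space as the products of a power of $P$ with an entry of the
  left column below. The right column shows the invariant part of each
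  entry, modulo levels less than $j$.
  $$
  \begin{array}{l@{\qquad}l}
    (3E+F)(P+u)^{2j}    & 3Eu^{2j}+2jPFu^{2j-1}\\[2pt]
    (3P+u)(P+u)^{2j}    & (2j+3)Pu^{2j}\\[2pt]
    \xi\eta\,(P+u)^{2j} & 2jP\xi\eta\,u^{2j-1}\\[2pt]
    (PF-uE)(P+u)^{2j}   & 2jP\,(PFu^{2j-1}-Eu^{2j})
  \end{array}
  $$
  For $j=0$ the last two invariant parts are exactly zero. The
  remaining entries on the right are linearly independent over $\Q[P]$,
  so we can count the codimension level by level. Level $0$ contributes
  nothing in positive degree. A level $j\geq1$ contributes $1$, $2$ and
  $1$ in the degrees $4j-1$, $4j$ and $4j+1$, and nothing in higher
  degrees. As the degree is $n-2$, this gives $\mu_2$.

  Finally, interchanging the marked legs multiplies $w(0,i,j,0)$ by
  $\eps_i\eps_j$, and these values determine the functional. If
  $i+j=n-2$ is $1$ modulo $4$, then $\eps_i\eps_j=1$.
\end{proof}

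\begin{proof}[Proof of Theorem~\ref{thm:one}]
  The space $\W_1$ has the basis $F_1$. The space $\W_2$ is spanned by
  $F_2$ and $F_2'$, both symmetric, with the single relation
  $F_2'=-2F_2$. For $n=3$ and $n=4$ see Lemma~\ref{lem:cube}.

  Let $n\geq5$. By Lemma~\ref{lem:rows} the possible constituents have
  the shapes
  $$(1^n),\quad(2,1^{n-2}),\quad(3,1^{n-3}),\quad(2,2,1^{n-4}).
  $$
  By the branching rule, one copy of each contributes to
  $(\mu_0,\mu_1,\mu_2)$ the vector $(1,1,1)$, $(0,1,2)$, $(0,0,1)$ and
  $(0,0,1)$, respectively. By Pieri's rule, the functional is symmetric
  in the last two legs for $(3,1^{n-3})$ and antisymmetric for
  $(2,2,1^{n-4})$. Lemma~\ref{lem:count} now determines all four
  multiplicities.
\end{proof}

For example, the wheel drawn in the introduction spans $\W_5$. Since
$\W_8=0$, it vanishes whenever trees with a total of three or more
vertices are grafted onto its legs.

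\section{Two problems}

Theorems~\ref{thm:two} and \ref{thm:one} leave only the trees.

\begin{problem}
  Decompose the span of the trees in $\D_n$ into irreducible
  representations, for all $n$. Together with our results this would
  determine every $\D_n$, and it would give the character of the free
  mock-Lie algebra.
\end{problem}

Theorem~\ref{thm:two} fails in characteristic $2$, where \eqref{ihx}
agrees with the signed relation. It also fails in characteristic $3$,
where the function that is $1$ on every diagram respects \eqref{ihx}.
Our proof says nothing uniform about larger primes either, since
Lemma~\ref{lem:system} divides by integers that grow with the number
of legs.

\begin{problem}
  Let $p\geq5$ be prime. For which $n$, if any, is there a connected
  diagram of rank $2$ with $n\geq1$ legs that is nonzero modulo
  \eqref{ihx} in characteristic $p$?
\end{problem}

\begin{thebibliography}{99}

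\bibitem{BN} D.~Bar-Natan, On the Vassiliev knot invariants,
  \emph{Topology} \textbf{34} (1995) 423--472.

\bibitem{Da} O.~T. Dasbach, On the combinatorial structure of
  primitive Vassiliev invariants II, \emph{Journal of Combinatorial
    Theory, Series A} \textbf{81} (1998) 127--139.

\bibitem{GN} S.~Garoufalidis and H.~Nakamura, Some $IHX$-type
  relations on trivalent graphs and symplectic representation theory,
  \emph{Mathematical Research Letters} \textbf{5} (1998) 391--402;
  arXiv:q-alg/9705002.

\bibitem{GK} E.~Getzler and M.~M. Kapranov, Cyclic operads and cyclic
  homology, in \emph{Geometry, Topology, and Physics}, International
  Press, Cambridge, MA, 1995, 167--201.

\bibitem{HJPS} I.~R. Hentzel, D.~P. Jacobs, L.~A. Peresi and
  S.~R. Sverchkov, Solvability of the ideal of all weight zero elements
  in Bernstein algebras, \emph{Communications in Algebra} \textbf{22}
  (1994) 3265--3275.

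\bibitem{Mo} S.~Morita, A linear representation of the mapping class
  group of orientable surfaces and characteristic classes of surface
  bundles, in \emph{Topology and Teichm\"uller Spaces}, World
  Scientific, 1996, 159--186.

\bibitem{MO} D.~Moskovich and T.~Ohtsuki, Vanishing of 3-loop Jacobi
  diagrams of odd degree, \emph{Journal of Combinatorial Theory,
    Series A} \textbf{114} (2007) 919--930.

\bibitem{We} H.~Weyl, \emph{The Classical Groups}, Princeton
  University Press, Princeton, 1939.

\bibitem{Zh} K.~A. Zhevlakov, Solvability and nilpotency of Jordan
  rings, \emph{Algebra i Logika} \textbf{5} no.~3 (1966) 37--58.

\bibitem{Zu} P.~Zusmanovich, Special and exceptional mock-Lie
  algebras, \emph{Linear Algebra and its Applications} \textbf{518}
  (2017) 79--96.

\end{thebibliography}
\end{document}
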